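\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Spectral zeta functions of torus graphs and Epstein zeta functions in the critical strip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Friedli and Karlsson showed that an asymptotic functional equation for the spectral zeta functions of cycles is equivalent to the Riemann hypothesis. We prove the corresponding equivalence for all rectangular torus graphs in all dimensions, with the ordinary graph Laplacian. For the square torus this reformulates the Riemann hypothesis for $\Q(i)$, which previously required a modified Laplacian. In dimension at least three the asymptotic functional equation is shown to fail at almost every zero of the Epstein zeta function. A Laplacian of higher order detects exactly the zeros off the critical line, for cubic tori of any dimension. We also extend the underlying two-term asymptotics to a complete expansion, valid in the whole complex plane, with exponentially small error after truncation.
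\end{abstract}

\section{Introduction}

Chinta, Jorgenson and Karlsson \cite{CJK10} showed how spectral invariants of a flat torus emerge from those of the finite graphs approximating it. Friedli and Karlsson \cite{FK17} carried this into the critical strip. For $A=\operatorname{diag}(a_1,\dots,a_d)$ with positive integer entries, let $\zeta_n(s)$ be the sum of $\lambda^{-s}$ over the non-zero Laplace eigenvalues of the graph $\Z^d/nA\Z^d$. They proved that
\begin{equation}\label{eq:FK}
\zeta_n(s)=\zeta_{\Z^d}(s)\det A\,n^d+\zeta_{\R^d/A\Z^d}(s)n^{2s}+o(n^{2s})
\end{equation}
for $\re s<d/2+1$, $s\ne d/2$. For $d=1$ they found one more term, and deduced that an asymptotic functional equation for $\zeta_n$ is equivalent to the Riemann hypothesis. Both the further terms and the relation to zeros were left open for $d>1$.

This paper has two aims. The first is to complete (\ref{eq:FK}). The second, and main one, is to prove the equivalence for every $d$ and every such $A$.

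Write $s=\sigma+it$ and $k=d/2$. A common factor of the $a_i$ can be absorbed in $n$, so we assume that there is none. Put
\[
N=n(\det A)^{1/d},\qquad \Lambda=(\det A)^{1/d}A^{-1}\Z^d,\qquad \lambda(x)=4\sum_{i=1}^d\sin^2\pi x_i .
\]
The graph has $N^d$ vertices, and its eigenvalues are $\lambda(x)$ for $x\in N^{-1}\Lambda/\Z^d$. The function $\zeta_{\Z^d}(s)$ is the continuation of $\int_{\R^d/\Z^d}\lambda^{-s}$ from $\sigma<k$. Define $F_j$, and for $\sigma>k+j$ also $Z_j$, by
\[
\bigl(h^{-2}\lambda(hx)\bigr)^{-s}=\sum_{j\ge0}F_j(s,x)h^{2j},\qquad Z_j(s)=\sideset{}{'}\sum_{m\in\Lambda}F_j(s,m),
\]
where a prime omits the origin. Then $Z_0(s)N^{2s}$ is the second term of (\ref{eq:FK}).

\begin{thm}\label{thm:asy}
Each $Z_j$ continues meromorphically to $\C$, with at most a simple pole at $k+j$. For every compact $K\subset\C$ there is a constant $C$ such that
\[
\Bigl|\zeta_n(s)-\zeta_{\Z^d}(s)N^d-\sum_{j<J}Z_j(s)N^{2s-2j}\Bigr|\le (CJ)^{2J}N^{2\sigma-2J}
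\]
for all $s\in K$, all $n\ge1$, and all $J\geq1$ such that $K$ contains none of $k+J,k+J+1,\dots$. The poles on the left cancel each other.
\end{thm}

The cancellation at $s=k+j$ leaves a term $(c\log N+c')N^d$. The choice $J=\lfloor N/(eC)\rfloor$ gives an error $O(e^{-cn})$ with $c>0$. The order of the factor $(CJ)^{2J}$ is best possible already for $d=1$, see section \ref{sec:asy}.

For a fixed number of terms, the case $d=1$ is due to Brauchart, Hardin and Saff \cite{BHS09}. The case of the square torus with $0<\sigma<1$ is due to Meiners and Vertman \cite{MV22}, who indicate that their method adapts to higher dimensions. Expansions of this shape for singular Riemann sums go back to Lyness \cite{Ly76}, see also \cite{BK21,WM22}. The main addition in Theorem \ref{thm:asy} is the uniformity in $J$.

We turn to zeros. Let
\[
E(s)=\sideset{}{'}\sum_{m\in\Lambda}|m|^{-2s},\qquad
h_n(s)=(4\pi)^s\Gamma(s)N^{-2s}\bigl(\zeta_n(s)-\zeta_{\Z^d}(s)N^d\bigr).
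\]
Up to an exponential factor, the Epstein zeta function $E$ is the spectral zeta function of $\R^d/A\Z^d$. By the \emph{Riemann hypothesis for $E$} we mean that all its zeros in the critical strip $0<\sigma<k$ have $\sigma=k/2$.

The dual lattice $\Lambda^\vee$ belongs to the matrix $A^\vee=\operatorname{lcm}(a_1,\dots,a_d)A^{-1}$, and we mark everything attached to this matrix by $\vee$. The \emph{asymptotic functional equation} at $s$ is
\begin{equation}\tag{FE}
\lim_{n\to\infty}\left|\frac{h_n^\vee(k-s)}{h_n(s)}\right|=1,
\end{equation}
with $0/0$ read as $1$. We call $A$ \emph{self-dual} if $A^\vee$ has the same entries up to order, in which case $h_n^\vee=h_n$. This covers the identity matrix and every $A$ with $d\le2$. For $d=1$, (FE) is the relation conjectured in \cite{FK17}, whose variable is our $2s$.

\begin{thm}\label{thm:main}
For every $d\ge1$ and every $A$, the relation \textup{(FE)} holds throughout the critical strip if and only if the Riemann hypothesis holds for $E$.
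\end{thm}

We will see in section \ref{sec:second} that (FE) holds wherever $E(s)\ne0$. Since $d=1$ is the theorem of \cite{FK17}, Theorem \ref{thm:main} follows from the next statement, which describes what happens at the zeros. We write $\chi_4$ for the non-trivial character modulo $4$.

\begin{thm}\label{thm:precise}
\textup{(a)} Let $d=2$ and $\det A\le2$. Then \textup{(FE)} fails at a point $s$ of the critical strip if and only if $\zeta(s)L(s,\chi_4)=0$ and $\sigma\ne1/2$. These points are exactly the zeros of $E$ in the strip that lie off the critical line.

\textup{(b)} Let $d=2$, $\det A\ge3$ and $1/2<\sigma_1<\sigma_2<1$. For large $T$, \textup{(FE)} fails at $\gg T$ zeros of $E$ with $\sigma_1<\sigma<\sigma_2$ and $0<t<T$.

\textup{(c)} Let $d\ge3$. Of the $(1+o(1))\frac T\pi\log T$ zeros of $E$ with $0<t<T$, counted with multiplicity, all but $o(T\log T)$ lie in the critical strip, are off the critical line, and violate \textup{(FE)}.
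\end{thm}

The closest earlier result is that of Meiners and Vertman \cite{MV22}, who proved the equivalence for the square torus with a $9$-point Laplacian. They state in a footnote that it fails for the ordinary Laplacian, whose expansion contains an additional angular lattice sum. Part (a) shows that it does hold. The angular sum is a Hecke $L$-function, and it cannot cancel the Epstein term in the half-plane that matters. Versions for Dirichlet $L$-functions, all in dimension one, are due to Friedli \cite{F16} and to Karlsson and M\"uller \cite{KM25}.

In (b) and (c) both statements of Theorem \ref{thm:main} are false. For binary forms of class number greater than one, zeros off the line in the critical strip were found by Voronin \cite{V76}, see also \cite{L14}. Their existence alone does not give the equivalence: one has to show that (FE) notices them.

It is suggested in \cite{MV22} that further refinements of the Laplacian should give reformulations for $d\geq3$. We confirm this in a form that applies to each individual zero.

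\begin{thm}\label{thm:high}
Let $d\ge1$ and let $A$ be self-dual. There is a non-negative finite difference Laplacian on $\Z^d$ such that, if $h_n$ is formed with it, \textup{(FE)} fails at a point $s$ of the critical strip if and only if $E(s)=0$ and $\sigma\ne k/2$.
\end{thm}

\subsection*{Further remarks}

\textbf{Zeros in higher dimensions.} The proof of (c) shows that almost all zeros of $E$ lie arbitrarily near the lines $\sigma=1/2$ and $\sigma=(d-1)/2$. These two lines coincide with the critical line when $d=2$ and separate from it when $d\ge3$.

\textbf{What remains open.} We do not decide whether the equivalent statements in case (a) are true. In cases (b) and (c) we have not shown that the ordinary Laplacian detects \emph{every} zero off the line.

\section{Asymptotics to all orders}\label{sec:asy}

We prove Theorem \ref{thm:asy} for any real, even trigonometric polynomial $\lambda$ that is positive off $\Z^d$ and equals $4\pi^2|x|^2+O(|x|^4)$ near $0$. This generality is needed in section \ref{sec:high}. Let $D\supset K$ be a closed disc centred at $0$, and let $b$ be an integer exceeding $2|s|+d+1$ on $D$. Constants $C$ depend only on $\lambda,A,K$. We first take $s\in D$ and $J\ge b$.

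For real $x\ne0$ and complex $z$ with $|z_i-x_i|\le|x|/(5d)$ we have $|z\cdot z-|x|^2|\le|x|^2/2$. There is also $\delta\in(0,1/2)$ such that $\lambda(hz)/(4\pi^2h^2z\cdot z)$ is within $1/2$ of $1$ for complex $h$ with $|h|\le\delta/|x|$. On this set $(h^{-2}\lambda(hz))^{-s}$ is holomorphic and $O(|x|^{-2\sigma})$. Cauchy's inequalities give
\begin{equation}\label{eq:cauchy}
|\partial^\beta F_j(s,x)|\le C^{1+j+|\beta|}\,|\beta|!\,|x|^{2j-2\sigma-|\beta|}.
\end{equation}
For $|x|\le\delta/2$ the same bound, with $j=J$, holds for $\lambda^{-s}-\sum_{j<J}F_j$. Note that $F_j$ is homogeneous of degree $2j-2s$.

Take a smooth $\phi$, supported in $|x|<\delta/2$ and equal to $1$ for $|x|\le\delta/4$, with $|\partial^\beta\phi|\le(CJ)^{|\beta|}$ for $|\beta|\le3J$. This is Ehrenpreis' cutoff, the indicator function of a ball convolved with $3J$ bump functions of width $\asymp1/J$, see \cite[\S1.4]{H90}. On the cube $[-1/2,1/2]^d$ put $R=\lambda^{-s}-\phi\sum_{j<J}F_j$ and $R(0)=0$, and extend $R$ periodically. Then $R$ is of class $C^{2J-b}$, with derivatives of that order bounded by $(CJ)^{2J}$. Hence
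\begin{equation}\label{eq:R}
\sum_{x\in N^{-1}\Lambda/\Z^d}R(x)=N^d\sum_{v\in\Lambda^\vee}\widehat R(Nv),\qquad |\widehat R(y)|\le(CJ)^{2J}|y|^{b-2J}.
\end{equation}

For $j<J$ let $G_j=(1-\phi)F_j$ on $\R^d$, and let $I_j=\int G_j$. For $\sigma>k+j$ and any real $N\ge1$, Poisson summation for $G_j$ reads
\begin{equation}\label{eq:G}
\sideset{}{'}\sum_{m\in\Lambda}(\phi F_j)(m/N)=Z_j(s)N^{2s-2j}-I_j(s)N^d-N^d\sideset{}{'}\sum_{v\in\Lambda^\vee}\widehat G_j(Nv).
\end{equation}
We integrate by parts $2J+b$ times and use (\ref{eq:cauchy}). This continues the last series holomorphically to $2\sigma>d-b$, and gives $|\widehat G_j(y)|\le(CJ)^{2J}|y|^{-2J-b}$ on $D$. Moreover
\[
I_j(s)=\int_{|x|\le1}G_j+\frac1{2s-2j-d}\int_{|x|=1}F_j
\]
is meromorphic, and equals $-\int\phi F_j$ for $\sigma<k+j$. As $D$ can be taken arbitrarily large, (\ref{eq:G}) gives the continuation of $Z_j$. We also get $\zeta_{\Z^d}=\widehat R(0)-\sum_{j<J}I_j$, first for $\sigma<k$ and then on $D$.

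Adding (\ref{eq:R}) and the identities (\ref{eq:G}), we find that the difference in Theorem \ref{thm:asy} equals
\[
N^d\sideset{}{'}\sum_{v\in\Lambda^\vee}\Bigl(\widehat R(Nv)-\sum_{j<J}\widehat G_j(Nv)\Bigr).
\]
It is therefore holomorphic on $D$ and bounded by $(CJ)^{2J}N^{d+b-2J}$. Also, (\ref{eq:G}) with $N=1$ and $J=j+1$ shows that $|Z_j|\le(Cj)^{2j}$ on $D$ for $j\ge b$.

Finally, let $J\ge1$ be as in the theorem and apply the bound with $J+b$ terms. Since $d-b<2\sigma$, the remainder is at most $(CJ)^{2J}N^{2\sigma-2J}$ after enlarging $C$. On $K$ the $b$ extra terms obey the same bound. This proves Theorem \ref{thm:asy}.

\textsc{Example.} For the cycles, $Z_j(s)=2c_j(s)(2\pi)^{2j-2s}\zeta(2s-2j)$, where $\sum c_j(s)z^{2j}=(z/(2\sin\frac z2))^{2s}$. For non-real $s$ this series has radius of convergence $2\pi$, and Riemann's functional equation gives $\limsup|Z_j(s)|^{1/2j}/j>0$. So $CJ$ cannot be replaced by $o(J)$ in the theorem.

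\section{The second coefficient}\label{sec:second}

Let $\xi(s)=\pi^{-s}\Gamma(s)E(s)$. Since $\lambda(x)=4\pi^2|x|^2-\frac43\pi^4\sum x_i^4+\cdots$, Theorem \ref{thm:asy} gives in the critical strip
\begin{equation}\label{eq:hn}
h_n(s)=\xi(s)+\alpha(s)N^{-2}+O(N^{-4}),\qquad \alpha(s)=\tfrac13\pi^{2-s}\Gamma(s+1)W(s-1),
\end{equation}
where $W(w)=\sum'_{m\in\Lambda}(m_1^4+\dots+m_d^4)|m|^{-2w-4}$. The polynomial $H(x)=\sum x_i^4-\frac3{d+2}|x|^4$ is harmonic, and
\[
W=\frac3{d+2}E+Y,\qquad Y(w)=\sideset{}{'}\sum_{m\in\Lambda}H(m)|m|^{-2w-4}.
\]
Put $\xi_H(w)=\pi^{-w-2}\Gamma(w+2)Y(w)$. The series $\theta(z)=\sum e^{-\pi|m|^2z}$ and $\theta_H(z)=\sum H(m)e^{-\pi|m|^2z}$ satisfy $\theta(z)=z^{-k}\theta^\vee(1/z)$ and $\theta_H(z)=z^{-k-4}\theta_H^\vee(1/z)$. This gives the classical formulas of Epstein and Hecke,
\begin{equation}\label{eq:int}
\begin{split}
\xi(w)&=\int_1^\infty\bigl((\theta(u)-1)u^w+(\theta^\vee(u)-1)u^{k-w}\bigr)\frac{du}u-\frac1w-\frac1{k-w},\\
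\xi_H(w)&=\int_1^\infty\bigl(\theta_H(u)u^{w+2}+\theta_H^\vee(u)u^{k-w+2}\bigr)\frac{du}u .
\end{split}
\end{equation}
Thus $\xi^\vee(k-w)=\xi(w)$ and $\xi_H^\vee(k-w)=\xi_H(w)$. By the Phragm\'en--Lindel\"of principle, for bounded $\sigma$ and $t\ge1$,
\begin{equation}\label{eq:convex}
|E(s)|+|W(s)|\ll t^{\max(0,\,k-\sigma,\,k-2\sigma)+\varepsilon}.
\end{equation}

We have $\frac3\pi\alpha(s)=\frac3{d+2}s(s-1)\xi(s-1)+\pi^2\xi_H(s-1)$. Applying the two functional equations separately gives $\alpha^\vee(k-s)=\frac13\pi^{-s}\Gamma(s+3)\Phi(s)$, where
\[
\Phi(s)=\frac{3\rho(s)}{d+2}E(s+1)+Y(s+1),\qquad \rho(s)=\frac{(s-k)(s-k+1)}{(s+1)(s+2)}.
\]
Consequently
\begin{equation}\label{eq:S}
S(s):=\frac{\alpha(s)}{\alpha^\vee(k-s)}=\frac{\pi^2\,W(s-1)}{(s+1)(s+2)\Phi(s)}.
\end{equation}
From (\ref{eq:hn}) and $h_n(\bar s)=\overline{h_n(s)}$ we read off:

\begin{lem}\label{lem:basic}
Let $0<\sigma<k$. The relation \textup{(FE)} holds if $E(s)\ne0$, and also if $A$ is self-dual and $\sigma=k/2$. If $E(s)=0$ and $\Phi(s)\ne0$, it holds if and only if $|S(s)|=(\det A/\det A^\vee)^{2/d}$.
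\end{lem}

We will use the following fact about a non-zero Dirichlet series in its open half-plane of absolute convergence. Any sequence of vertical translates has a locally uniformly convergent subsequence, by Montel's theorem. The limit is not identically zero, because the first term dominates for large $\sigma$.

\begin{lem}\label{lem:fail}
Suppose that $\tau_\nu\to\infty$ and that $W(s+1+i\tau_\nu)\to\widetilde W(s)$ locally uniformly in $\sigma>k-1$. Let $K$ be a compact subset of the strip $\max(k-1,k/2)<\sigma<k$ on which $\widetilde W\ne0$. Then, for large $\nu$, \textup{(FE)} fails at every zero of $E$ in $K+i\tau_\nu$.
\end{lem}

\begin{proof}
On $K+i\tau_\nu$ the function $\Phi(s)=W(s+1)+O(1/t)$ stays away from zero. By (\ref{eq:convex}) and (\ref{eq:S}),
\[
S(s)\ll t^{\max(-2,\,k-1-\sigma,\,k-2\sigma)+\varepsilon}
\]
there. This tends to zero uniformly, and Lemma \ref{lem:basic} applies.
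\end{proof}

\section{Two dimensional tori with an Euler product}

Let $d=2$ and $f=\det A\in\{1,2\}$. Identifying $\R^2$ with $\C$, we may take $\Lambda=f^{-1/2}(\Z+if\Z)$, and $H(m)=\frac14\re m^4$. Let $\psi(m)=(m/|m|)^4$, which is a character of the ideals of $\Z[i]$ with $\psi(1+i)=-1$. Put
\[
L_0(w)=\prod_{\mathfrak p\nmid2}(1-\mathrm N\mathfrak p^{-w})^{-1},\qquad
L_\psi(w)=\prod_{\mathfrak p\nmid2}(1-\psi(\mathfrak p)\mathrm N\mathfrak p^{-w})^{-1}.
\]
The lattice $\Z+2i\Z$ consists of $2\Z[i]$ and two of the four generators of each odd ideal. So with $x=2^{-w}$,
\[
E(w)=f^we_f(x)L_0(w),\qquad 4Y(w)=f^we_f(-x)L_\psi(w),
\]
where $e_1(x)=4/(1-x)$ and $e_2(x)=2+4x^2/(1-x)$. In particular $E(w)$ is $\zeta(w)L(w,\chi_4)$ times $4$ or $2^{w+1}(1-x+2x^2)$. The last factor vanishes only on $\re w=1/2$.

\begin{lem}\label{lem:Phi}
For $\sigma\ge1/2$ and $t\ge30$ we have $|\Phi(s)|\ge0.4f^{\sigma+1}$.
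\end{lem}

\begin{proof}
Let $w=s+1$, so that $|x|\le2^{-3/2}$ and $|2x^2/(1\pm x)|<0.387$. For both values of $f$ this gives $|\arg e_f(\pm x)|<0.4$ and $|e_f(x)|>1.2$. Also
\[
|L_0(w)|^{-1}\le L_0(3/2)<(1-2^{-3/2})\zeta(3/2)<1.7,
\]
so $|E(w)|>0.7f^{\sigma+1}$.

The inert primes cancel in $L_\psi/L_0$. Bounding the primes from $29$ on by an integral, we get
\[
\Bigl|\arg\frac{L_\psi(w)}{L_0(w)}\Bigr|\le4\sum_{p\equiv1\,(4)}\frac1{p^{3/2}-1}
\le4\sum_{p=5,13,17}\frac1{p^{3/2}-1}+1.01\int_{27}^\infty\frac{du}{u^{3/2}}<0.94 .
\]
Hence $Q=4Y(w)/E(w)$ has $|\arg Q|<1.74$, and therefore $|3+Q|\ge3\sin1.74>2.9$. Finally $|\rho(s)-1|=|4s+2|/|(s+1)(s+2)|\le4/t$, so $|3\rho(s)+Q|>2.5$. Since $\Phi(s)=\frac14E(w)(3\rho(s)+Q)$, the lemma follows.
\end{proof}

The argument in \cite{FK17} rests on monotonicity in $\sigma$. We use the maximum principle instead, which requires no information about the zeros of $W(s-1)$.

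\begin{prop}\label{prop:S}
For $1/2<\sigma<1$ and $t\ge100$ we have $|S(s)|<1$.
\end{prop}

\begin{proof}
Consider the half-strip $1/2\le\sigma\le5/2$, $t\ge30$. By Lemma \ref{lem:Phi}, $S$ is holomorphic there, and
\[
|S(s)|\le\tfrac1{36}f^{-\sigma-1}|W(s-1)|.
\]
In particular $S$ has polynomial growth. On the left edge $|S|=1$, since $\alpha(1-s)=\overline{\alpha(s)}$. On the right edge $|W(s-1)|\le E(3/2)<4\zeta(3/2)f^{3/2}<11f^{3/2}$, so $|S|<1/e$.

On the bottom edge a crude bound suffices. Put $w=s-1$. From (\ref{eq:int}), $|H(m)|\le|m|^4/4$ and $E(3/2)<32$ we get
\[
|\xi(w)|\le2\xi(3/2)+1<12,\qquad|\xi_H(w)|\le\tfrac12\pi^{-7/2}\Gamma(7/2)E(3/2)<1.
\]
By Stirling's formula $|\Gamma(u+30i)|>e^{-50}$ for $-1/2\le u\le7/2$. Thus $|W(w)|<(9\pi^{3/2}+\pi^{7/2})e^{50}$, and $|S|<e^{52}$ on this edge.

The right hand side of
\[
\log|S(s)|\le-\frac{\sigma-1/2}2+\frac{106}\pi\arctan\frac{\sigma-1/2}{t-30}
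\]
is bounded and harmonic in the half-strip, and we have just verified the inequality on the boundary. By the Phragm\'en--Lindel\"of principle it holds inside. Since $\arctan u\le u$ and $106/(70\pi)<1/2$, the right hand side is negative for $\sigma>1/2$ and $t\ge100$.
\end{proof}

The non-trivial zeros of $\zeta(s)$ and $L(s,\chi_4)$ with $|t|\le100$ lie on the critical line. This is classical for $\zeta$, and Rumely \cite{R93} verified it up to height $10000$ for all conductors at most $13$. Now (FE) is invariant under $s\mapsto\bar s$ and $s\mapsto1-s$, so a zero off the line may be assumed to have $\sigma>1/2$ and $t>100$. There (FE) fails by Proposition \ref{prop:S} and Lemma \ref{lem:basic}. At all other points it holds by Lemma \ref{lem:basic}. This proves Theorem \ref{thm:precise}(a).

\section{The remaining two dimensional tori}

Now $\Lambda=f^{-1/2}M$, where $M=a\Z+ib\Z$ with $a,b$ coprime and $f=ab\ge3$. Let $G$ be the quotient of $(\Z[i]/f\Z[i])^\times$ by the subgroup generated by $i$ and $(\Z/f\Z)^\times$. Its order is $\frac f2\prod_{p\mid f}(1-\chi_4(p)/p)\ge2$. Complex conjugation acts on $G$ by inversion, so the characters $\chi$ and $\bar\chi$ have the same Hecke $L$-function. Let $L_1,\dots,L_r$ be the primitive $L$-functions of the pairs $\{\chi,\bar\chi\}$. Then $r\ge2$.

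\begin{lem}
We have $f^{-s}E(s)=\sum_{j=1}^rP_j(s)L_j(s)$, where the $P_j$ are non-zero Dirichlet series, absolutely convergent for $\sigma>0$.
\end{lem}

\begin{proof}
Write a non-zero ideal as $(\gamma)(\beta)$, with $\gamma$ composed of primes dividing $f$ and $\beta$ prime to $f$. Since $M\supset f\Z[i]$, the number $c_\gamma(\beta)\le4$ of its generators lying in $M$ depends on $\beta$ only through its class in $G$. Expanding $c_\gamma$ in characters and summing over $(\gamma)$ gives the formula, with the Euler factors at $f$ absorbed in the $P_j$.

If $ax+iby$ is prime to $f$, it is congruent modulo $f$ to $u(a+ib)$, where $u\equiv x\pmod b$ and $u\equiv y\pmod a$. So the support of $c_1$ is the class of $a+ib$. The square of this class is trivial, because $(a+ib)^2\equiv a^2-b^2$. Hence the coefficients of $\chi$ and $\bar\chi$ in $c_1$ are equal and non-zero, and each $P_j$ has a non-zero constant term.
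\end{proof}

The $L_j$ are in the Selberg class and have degree two. By the prime ideal theorem for Hecke characters, their coefficients $b_j$ satisfy
\[
\sum_{p\le x}b_j(p)\overline{b_l(p)}=\kappa_j\delta_{jl}\operatorname{li}(x)+O(xe^{-c\sqrt{\log x}}),\qquad\kappa_j>0.
\]
Under these conditions the joint universality theorem of Lee, Nakamura and Pa\'nkowski \cite[Theorem 1.2]{LNP17} applies. Given a closed disc $D$ in $1/2<\sigma<1$, zero-free holomorphic functions $g_j$ on $D$, and $\varepsilon>0$, it states that the $\tau>0$ with $\max_j\max_D|L_j(s+i\tau)-g_j(s)|<\varepsilon$ have positive lower density.

Take $D$ inside $\sigma_1<\sigma<\sigma_2$, with real centre $\sigma_0$. For an integer $\nu\ge1$ let $\mathcal T_\nu$ be the set of $\tau\ge\nu$ for which the functions
\[
L_1(s+i\tau)-e^{\nu(s-\sigma_0)},\qquad L_2(s+i\tau)-1,\qquad L_j(s+i\tau)\quad(j\ge3)
\]
all have modulus less than $1/\nu$ on $D$. Each $\mathcal T_\nu$ has positive lower density. It is therefore enough to find one $\nu$ such that, for every $\tau\in\mathcal T_\nu$, the disc $D+i\tau$ contains a zero violating (FE).

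Suppose there is no such $\nu$, and pick a counterexample $\tau_\nu\in\mathcal T_\nu$ for each $\nu$. Along a subsequence, $P_j(s+i\tau_\nu)$ and $W(s+1+i\tau_\nu)$ converge in $\sigma>0$ to non-zero functions $\widetilde P_j$ and $\widetilde W$. Choose an interior point $s_1=\sigma_0+it_1$ of $D$ where none of these vanishes. We may also assume that $e^{i\nu t_1}\to\omega$. At $s=s_1+i\tau_\nu+z/\nu$ we then have
\[
f^{-s}E(s)\longrightarrow\omega\widetilde P_1(s_1)e^z+\widetilde P_2(s_1),
\]
locally uniformly in $z\in\C$. The limit has a simple zero. By Hurwitz's theorem $E$ has a zero at $s_1+i\tau_\nu+o(1)$, and by Lemma \ref{lem:fail} this zero violates (FE) for large $\nu$. This contradiction proves Theorem \ref{thm:precise}(b).

\section{The case of dimension at least three}

Let $d\ge3$. We call $1/2<\sigma<k-1/2$ the \emph{middle strip}. It contains the critical line. We first determine the typical size of $E$ there, and then locate the zeros by potential theory.

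\subsection{Mean values in the middle strip}

Put $X(s)=e^{-i\pi(s-k)/2}\Gamma(s)\Gamma(k-s)/\Gamma(k)$ and $\Psi=\xi/X$. As $t\to+\infty$, Stirling's formula gives
\begin{equation}\label{eq:stirling}
|X(s)|\asymp t^{k-1}e^{-\pi t/2},\qquad|E(s)|\asymp t^{k-1/2-\sigma}|\Psi(s)|.
\end{equation}
Fix $P>0$ such that $P|m|^2/2\in\Z$ for all $m\in\Lambda$. The next lemma combines the circle method with Plancherel's theorem on a rotated ray, a device familiar from \cite[Chapter VII]{T86}. For mean squares of Epstein zeta functions see also M\"uller \cite{M92}.

\begin{lem}\label{lem:mean}
\textup{(i)} We have $\int_{T/2}^{3T}|\Psi(\sigma+it)|^2dt\ll T$, locally uniformly for $1/2<\sigma<k-1/2$.

\textup{(ii)} For every $\varepsilon>0$ there is a finite sum $V(t)=\sum_{r>0}g_rr^{-k/2+it}$, with $g_P=1$, such that $\int_{T/2}^{3T}|\Psi(k/2+it)-V(t)|^2dt\le\varepsilon T$ for large $T$.
\end{lem}

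\begin{proof}
Let $r=Pa/q$ with $a/q$ in lowest terms and $q\geq1$. For $\re z>0$ put $\eta=z-ir$ and $\psi_r(z)=\eta^{-k}$. Poisson summation over the cosets of $q\Lambda$ gives
\begin{equation}\label{eq:cusp}
\theta(z)=\psi_r(z)\sum_{v\in\Lambda^\vee}g_{r,v}\,e^{-\pi|v|^2/(q^2\eta)},\qquad
g_{r,v}=q^{-d}\!\!\sum_{m\in\Lambda/q\Lambda}\!\!e^{2\pi i(v\cdot m-aP|m|^2/2)/q}.
\end{equation}
Squaring the Gauss sum shows that $|g_{r,v}|^2\le Cq^{-d}$, since the kernel modulo $q$ of the integral form $Pm\cdot m'$ has bounded size. We set $g_r=g_{r,0}$, so that $g_P=1$.

Suppose $x=\re z\le1$. Dirichlet's approximation theorem provides $r$ with $q\le x^{-1/2}$ and $|\im\eta|\le Px^{1/2}/q$. Then $q^2|\eta|^2\le(1+P^2)x$, so $\re(1/(q^2\eta))\gg1$, and (\ref{eq:cusp}) gives $|\theta(z)-1|\ll(q|\eta|)^{-k}$. For $x\ge1$ the same bound holds with the nearest $r\in P\Z$, because $\theta-1$ decays exponentially in $x$. Hence $\theta_0(z)=\theta(z)-1-z^{-k}$ satisfies
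\begin{equation}\label{eq:major}
|\theta_0(z)|^2\le C\sum_{r\in P\Q}q^{-d}|\psi_r(z)|^2\qquad(\re z>0).
\end{equation}

Fix $\sigma\in(1/2,k-1/2)$. We work on the ray $z=ue^{i\varphi}$, $\varphi=\pi/2-1/T$, with the norm $\|F\|^2=\int_0^\infty|F(z)|^2u^{2\sigma-1}du$. On this ray $|z-ir|^2=(u-r)^2+2ur(1-\cos(1/T))$. It follows by scaling that $\|\psi_r\|^2\ll r^{2\sigma-d}T^{d-1}$ for $r>0$, and that $\|\psi_r\|^2\ll|r|^{2\sigma-d}$ for $r<0$. Our restriction on $\sigma$ ensures that
\[
\sum_{r\ne0}q^{-d}|r|^{2\sigma-d}\ll\sum_{a,q\ge1}q^{-2\sigma}a^{2\sigma-d}<\infty .
\]
For fixed $r>0$, the part of $\|\psi_r\|^2$ from outside $I_r=\{u:|u-r|<T^{-3/4}\}$ is $o(T^{d-1})$. The part of $\|\psi_0\|^2$ from $u\geq 1/B$ is bounded for fixed $B>1$. So for any finite set $\mathcal F$ of positive $r$, (\ref{eq:major}) yields
\begin{equation}\label{eq:minor}
\limsup_{T\to\infty}T^{1-d}\int_{u\ge1/B,\ u\notin\bigcup_{\mathcal F}I_r}|\theta_0(z)|^2u^{2\sigma-1}du\le C\sum_{r>0,\ r\notin\mathcal F}q^{-d}r^{2\sigma-d},
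\end{equation}
with $C$ independent of $B$ and $\mathcal F$.

Taking $\mathcal F$ large and $B>1+\max\mathcal F$, we see that the corresponding upper limit for the range $u\ge B$ tends to $0$ as $B\to\infty$. The same holds for $u\le1/B$, since $\theta_0(z)=z^{-k}\theta_0^\vee(1/z)$ turns this range into $u\ge B$ for $\Lambda^\vee$ and $k-\sigma$. So (\ref{eq:minor}) holds without the restriction $u\ge1/B$. With $\mathcal F$ empty we get $\|\theta_0\|^2\ll T^{d-1}$. This is locally uniform in $\sigma$, because $u^{2\sigma}$ is convex in $\sigma$.

On $I_r$ we have $\re(1/\eta)\gg T^{1/2}$. So for fixed $\mathcal F$, (\ref{eq:cusp}) shows that $\Theta=\theta_0-\sum_{\mathcal F}g_r\psi_r$ is bounded on $\bigcup_{\mathcal F}I_r$, uniformly in $T$. Therefore $\limsup T^{1-d}\|\Theta\|^2$ is at most the right hand side of (\ref{eq:minor}), which is as small as we please for large $\mathcal F$.

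For $0<\sigma<k$ the Mellin transform of $\theta_0$ is $\xi(s)$, by (\ref{eq:int}). That of $\psi_r$ is $X(s)r^{s-k}$, by Euler's beta integral. Rotating the path to our ray and applying Plancherel's theorem, we obtain
\[
\int_{\R}e^{2\varphi t}|X(s)|^2\Bigl|\Psi(s)-\sum_{r\in\mathcal F}g_rr^{s-k}\Bigr|^2dt=2\pi\|\Theta\|^2 .
\]
On $[T/2,3T]$ the weight $e^{2\varphi t}|X(s)|^2$ is $\asymp T^{d-2}$. Taking $\mathcal F$ empty gives (i). Taking $\sigma=k/2$ and $\mathcal F\ni P$ large gives (ii).
\end{proof}

\subsection{The location of the zeros}

Let
\[
u_\tau(s)=\frac{\log|E(s+i\tau)|}{\log\tau},\qquad U(s)=\max\bigl(0,\ k-\tfrac12-\sigma,\ k-2\sigma\bigr).
\]

\begin{prop}\label{prop:U}
For every $\varepsilon>0$ and all large $T$ there is a set $\mathcal G_T\subset[T,2T]$, of measure at least $(1-\varepsilon)T$, with the following property. If $T_\nu\to\infty$ and $\tau_\nu\in\mathcal G_{T_\nu}$, then $u_{\tau_\nu}\to U$ in $L^1_{\rm loc}(\C)$.
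\end{prop}

\begin{proof}
Define $c>0$ by $8c^2=P^{-k}$, and take $V$ from Lemma \ref{lem:mean}(ii) with accuracy $\varepsilon c^2/3$. The mean square of $V$ over $\R$ is at least $8c^2$. So there is a length $\ell$ such that its mean square over every interval of length $\ell$ is at least $4c^2$. Outside a set of $\tau\in[T,2T]$ of measure at most $\varepsilon T/3$, the mean square of $\Psi(k/2+it)-V(t)$ over $[\tau,\tau+\ell]$ is at most $c^2$. For these $\tau$,
\begin{equation}\label{eq:lower}
\max_{0\le t\le\ell}|\Psi(k/2+it+i\tau)|\ge c .
\end{equation}
Let $K$ be a compact subset of the middle strip. By Lemma \ref{lem:mean}(i) and the submean inequality for $|\Psi|^2$, outside a set of $\tau$ of measure $o(T)$ we have
\begin{equation}\label{eq:upper}
\max_{s\in K}|\Psi(s+i\tau)|\le\log T .
\end{equation}
This remains true if $K$ exhausts the middle strip slowly enough as $T$ grows. Let $\mathcal G_T$ be the set where (\ref{eq:lower}) and (\ref{eq:upper}) hold.

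On each bounded domain the $u_{\tau_\nu}$ are eventually subharmonic, and uniformly bounded above by (\ref{eq:convex}). They tend to $0$ in a right half-plane, where the first term of $E$ dominates. By the functional equation they tend to $k-2\sigma$ in a left half-plane. By the compactness theorem \cite[Theorem 4.1.9]{H90}, every subsequence has a further subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $u$, and then $\limsup\max_Ku_{\tau_\nu}\le\max_Ku$ for every compact $K$. We must show that $u=U$ almost everywhere.

By (\ref{eq:stirling}) and (\ref{eq:upper}), $u\le k-1/2-\sigma$ in the middle strip. By (\ref{eq:lower}), equality holds at some point of the critical line. The maximum principle gives $u=U$ in the middle strip.

By (\ref{eq:convex}), $u$ is bounded above in every vertical strip. Apply the Phragm\'en--Lindel\"of principle between a line $\sigma=k-1/2-\delta$, where $u=\delta$, and a line far to the right, where $u=0$. Letting $\delta\to0$ gives $u\le0$ for $\sigma>k-1/2$. Since $u=0$ for large $\sigma$, the maximum principle gives $u=0$ in this whole half-plane. The same argument applied to $u-(k-2\sigma)$ gives $u=U$ for $\sigma<1/2$.
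\end{proof}

\subsection{The functional equation at the zeros}

Take Laplacians in Proposition \ref{prop:U}. The counting measure of the zeros of $E(s+i\tau_\nu)$, multiplied by $2\pi/\log\tau_\nu$, converges weakly to $\Delta U$. This limit is length measure on the lines $\sigma=1/2$ and $\sigma=k-1/2$.

Fix $0<\delta\le1/8$ and let $\mathcal R$ be the rectangle $|\sigma-k+1/2|<\delta$, $0<t<1$. Since $d\ge3$, its closure lies in the strip of Lemma \ref{lem:fail}. Let $m(\tau)$ be the number of zeros in $\mathcal R+i\tau$ that violate (FE). Given $\tau_\nu$ as in Proposition \ref{prop:U}, pass to a subsequence for which $\widetilde W$ exists. This function has finitely many zeros in $\mathcal R$. So there is an open set, relatively compact in $\mathcal R\setminus\{\widetilde W=0\}$, which contains all but an arbitrarily short part of the central segment of $\mathcal R$. Lemma \ref{lem:fail} and weak convergence give $\liminf m(\tau_\nu)/\log\tau_\nu\ge1/(2\pi)$.

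As the sequence was arbitrary, $m(\tau)\ge(1/(2\pi)-o(1))\log T$ uniformly on $\mathcal G_T$. We integrate over $\tau\in\mathcal G_T$, add over dyadic intervals, and let $\varepsilon\to0$. Each zero is counted for a set of $\tau$ of measure at most one. Hence (FE) fails at no fewer than $(1-o(1))\frac T{2\pi}\log T$ zeros with $|\sigma-k+1/2|<\delta$ and $0<t<T$.

The relation (FE) for $A$ at $s$ is equivalent to (FE) for $A^\vee$ at $k-\bar s$. Applying the above to $A^\vee$, we get as many violating zeros with $|\sigma-1/2|<\delta$. The two strips lie in the critical strip, on opposite sides of the critical line. By the Riemann--von Mangoldt formula for Epstein zeta functions \cite{St05}, $E$ has $\frac T\pi\log T+O(T)$ zeros with $0<t<T$ in total. This proves Theorem \ref{thm:precise}(c), and with it Theorem \ref{thm:main}.

\section{Laplacians of higher order}\label{sec:high}

Let $A$ be self-dual and $j>d$. Put $y=4\pi^2|x|^2$, $M=2j+4$ and $p(x)=\sum x_i^M$. Truncating the power series of $\arcsin^2$ gives the symbol of the usual central difference Laplacian,
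\[
\ell_j(x)=\sum_{i=1}^d\sum_{l=1}^{j+1}\frac{2(4\sin^2\pi x_i)^l}{l^2\binom{2l}l}=y-c_jp(x)+O(|x|^{M+2}),\qquad c_j>0.
\]
We show that the operator with symbol $\lambda=\ell_j+\ell_j^{j+1}$ satisfies Theorem \ref{thm:high} for all large $j$. This symbol is covered by section \ref{sec:asy}, and
\[
\lambda^{-s}=y^{-s}\bigl(1-sy^j+sc_jp(x)/y+O(|x|^{M})\bigr).
\]
So in the critical strip
\[
h_n(s)=\xi(s)+\beta(s)N^{-2j}+\gamma(s)N^{-2j-2}+O(N^{-2j-4}),
\]
where, using $\xi(s-j)=\xi(k-s+j)$,
\begin{align*}
\beta(s)&=-(4\pi)^js(s-1)\cdots(s-j)\,\xi(k-s+j),\\
\gamma(s)&=\frac{c_j}{4\pi}\,\pi^{-s-1}\Gamma(s+1)\sideset{}{'}\sum_{m\in\Lambda}p(m)|m|^{-2s-2}.
\end{align*}
The last series is understood by continuation. As before, (FE) holds where $E\ne0$ and on the critical line. By symmetry it remains to show that it fails at every zero with $k/2<\sigma<k$. This is certainly so if $|\beta(k-s)|\ne|\beta(s)|$.

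The non-real zeros in the strip satisfy $|t|\ge t_0$ for some $t_0>0$. For such $t$ and $0<\sigma<k$,
\[
\frac\partial{\partial\sigma}\log|\beta(k-s)|=\re\frac{\xi'}\xi(s+j)+\sum_{l=0}^j\re\frac1{s-k+l}\ge\log j-O(1)-\frac{k+1}{t_0}.
\]
Here we used that $E'/E$ is bounded in a right half-plane and that the terms with $l\ge k$ are positive. For large $j$ the derivative is positive, uniformly in $t$. Comparing the points $s$ and $k-\bar s$ gives $|\beta(k-s)|>|\beta(s)|$ at all non-real zeros with $\sigma>k/2$.

There are finitely many real zeros $s\in(k/2,k)$, so we may treat them one at a time. If exactly one of $s$ and $k-s$ is an integer, then exactly one of $\beta(s)$ and $\beta(k-s)$ vanishes. If neither is an integer, then
\[
\left|\frac{\beta(k-s)}{\beta(s)}\right|=\frac{\xi(s+j)}{\xi(k-s+j)}\prod_{l=0}^j\left|\frac{l-k+s}{l-s}\right|\longrightarrow\infty\qquad(j\to\infty).
\]

If both are integers, both values of $\beta$ vanish and we must compare $\gamma(k-s)$ with $\gamma(s)$. Put $\nu=s-1$ and $\nu'=k-s-1$, so that $\nu>\nu'\ge0$. Poisson summation gives
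\[
\sum_{m\in\Lambda}p(m)e^{-\pi u|m|^2}=cu^{-k-M/2}\pm(2\pi)^{-M}u^{-k}\sideset{}{'}\sum_{v\in\Lambda^\vee}p(\partial_v)e^{-\pi|v|^2/u}.
\]
The continuation of $\gamma$ to the strip is obtained by dropping the first term on the right and taking the Mellin transform termwise. Since $\partial_i^M|v|^{-2\nu}=M!\,C_M^\nu(v_i/|v|)|v|^{-2\nu-M}$, with $C_M^\nu$ the Gegenbauer polynomial, this yields
\[
\gamma(k-s)=c_j'\,\pi^{-\nu}\sideset{}{'}\sum_{v\in\Lambda^\vee}\sum_{i=1}^d\Gamma(\nu)C_M^\nu(v_i/|v|)\,|v|^{-2\nu-M},
\]
where $c_j'\ne0$ does not depend on $s$. The same formula with $\nu'$ gives $\gamma(s)$. If $\nu'=0$ it is read as a limit, in which $\Gamma(\nu')C_M^{\nu'}(\cos\varphi)$ becomes $(2/M)\cos M\varphi$.

For fixed $\nu>0$ one has $|C_M^\nu|\le C_M^\nu(1)\asymp M^{2\nu-1}$ on $[-1,1]$, and $C_M^\nu(0)=O(M^{\nu-1})$, see \cite[\S4.7, \S7.33]{Sz75}. The shortest vectors of $\Lambda^\vee$, of length $\mu$ say, lie on the coordinate axes, and they dominate the sum as $j\to\infty$. Thus
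\[
|\gamma(k-s)|\asymp|c_j'|\mu^{-M}M^{2\nu-1},\qquad|\gamma(s)|\ll|c_j'|\mu^{-M}M^{2\nu'-1}.
\]
So $|\gamma(k-s)|>|\gamma(s)|$ for large $j$, and (FE) fails at $s$. This proves Theorem \ref{thm:high}.

\begin{thebibliography}{LNP17}
\bibitem[BHS09]{BHS09} J. S. Brauchart, D. P. Hardin, E. B. Saff, The Riesz energy of the $N$th roots of unity: an asymptotic expansion for large $N$, Bull. Lond. Math. Soc. 41 (2009).
\bibitem[BK21]{BK21} A. A. Buchheit, T. Ke{\ss}ler, Singular Euler--Maclaurin expansion on multidimensional lattices, arXiv:2102.10941.
\bibitem[CJK10]{CJK10} G. Chinta, J. Jorgenson, A. Karlsson, Zeta functions, heat kernels, and spectral asymptotics on degenerating families of discrete tori, Nagoya Math. J. 198 (2010).
\bibitem[F16]{F16} F. Friedli, A functional relation for $L$-functions of graphs equivalent to the Riemann Hypothesis for Dirichlet $L$-functions, arXiv:1601.04573.
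\bibitem[FK17]{FK17} F. Friedli, A. Karlsson, Spectral zeta functions of graphs and the Riemann zeta function in the critical strip, Tohoku Math. J. 69 (2017); arXiv:1410.8010.
\bibitem[H90]{H90} L. H\"ormander, The Analysis of Linear Partial Differential Operators I, 2nd ed., Springer, 1990.
\bibitem[KM25]{KM25} A. Karlsson, D. M\"uller, A discrete approach to Dirichlet $L$-functions, their special values and zeros, arXiv:2512.01779.
\bibitem[L14]{L14} Y. Lee, On the zeros of Epstein zeta functions, Forum Math. 26 (2014).
\bibitem[LNP17]{LNP17} Y. Lee, T. Nakamura, \L. Pa\'nkowski, Selberg's orthonormality conjecture and joint universality of $L$-functions, Math. Z. 286 (2017); arXiv:1503.03620.
\bibitem[Ly76]{Ly76} J. N. Lyness, An error functional expansion for $N$-dimensional quadrature with an integrand function singular at a point, Math. Comp. 30 (1976).
\bibitem[MV22]{MV22} A. Meiners, B. Vertman, Spectral zeta function on discrete tori and Epstein--Riemann conjecture, arXiv:2202.02420.
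\bibitem[M92]{M92} W. M\"uller, The mean square of Dirichlet series associated with automorphic forms, Monatsh. Math. 113 (1992).
\bibitem[R93]{R93} R. Rumely, Numerical computations concerning the ERH, Math. Comp. 61 (1993).
\bibitem[St05]{St05} J. Steuding, On the zero-distribution of Epstein zeta-functions, Math. Ann. 333 (2005).
\bibitem[Sz75]{Sz75} G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., Amer. Math. Soc., 1975.
\bibitem[T86]{T86} E. C. Titchmarsh, The Theory of the Riemann Zeta-Function, 2nd ed., Oxford, 1986.
\bibitem[V76]{V76} S. M. Voronin, The zeros of zeta-functions of quadratic forms, Trudy Mat. Inst. Steklov. 142 (1976).
\bibitem[WM22]{WM22} B. Wu, P.-G. Martinsson, A unified trapezoidal quadrature method for singular and hypersingular boundary integral operators on curved surfaces, arXiv:2209.02150.
\end{thebibliography}
\end{document}
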